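\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]
\begin{document}

\def\Z{\mathbb{Z}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\cG{{\mathcal G}}
\def\coex{{\rm Coex}}
\def\Cox{\hfill \Box}
\def\eps{\varepsilon}

\title{A short construction of coexistence regions \\
for the two-type Richardson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two infections, spreading at rates $1$ and $\lambda\geq 1$,
compete for the sites of an infinite graph. The coexistence region of
the graph consists of those $\lambda$ for which both infections, started
from suitable finite sets, can grow forever. Deijfen and H\"aggstr\"om
proved that every finite subset of $[1,\infty)$ is the coexistence region
of some graph. We give a shorter proof, which uses an explicit graph and
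a single moment estimate and is otherwise deterministic. It applies
without change to every countable set, which answers a question of
theirs. With longer bridges in the graph it also shows that the
coexistence regions are exactly the countable unions of points and
intervals.
\end{abstract}

\section{Introduction} \label{sect:intro}

Let $\cG$ be a connected graph of bounded degree. In the two-type
Richardson model on $\cG$, an uninfected site catches the type $i$
infection, $i=1,2$, at rate $\lambda_i$ from each neighbor of that type,
and then keeps it for good. Rescaling time and renaming the types if
necessary, we take $\lambda_1=1$ and $\lambda_2=\lambda\geq 1$. An initial
configuration is called finite if it has finitely many infected sites,
and {\em infinite coexistence} is the event that each type ends up with
infinitely many sites.

The model was introduced by H\"aggstr\"om and Pemantle \cite{HP1,HP2}, and
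much of the work on it concerns the following prediction of theirs.
\begin{conj} \label{conj:HP}
On $\Z^d$, $d\geq 2$, with one initial site of each type, $\lambda=1$ is
the one and only value at which infinite coexistence has positive
probability.
\end{conj}
Coexistence at $\lambda=1$ was obtained in \cite{HP1} for the plane, and
by Garet and Marchand \cite{GM} and Hoffman \cite{Hof} in all dimensions.
In the other direction, \cite{HP2} excludes every $\lambda$ outside an
unspecified countable set, and a recent preprint of Amir, Elboim and Kozma
\cite{AEK} excludes every $\lambda>1$ when $d=2$.

The result of \cite{HP2} would settle the conjecture if coexistence could
only become harder as $\lambda$ increases. Deijfen and H\"aggstr\"om
\cite{DH} showed that no such principle holds on general graphs. Following
them, let the {\em coexistence region} $\coex(\cG)$ be the set of
$\lambda\geq 1$ at which some finite initial configuration gives infinite
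coexistence with positive probability. They proved that
\begin{itemize}
\item every finite subset of $[1,\infty)$ is a coexistence region
\cite[Theorem 3.1]{DH};
\item so are bounded intervals and unbounded increasing sequences;
\item a coexistence region contains only countably many of its boundary
points.
\end{itemize}
They left open whether every countable subset of $[1,\infty)$ can occur.

Our aim is a simpler proof of the first of these results. The design of
the graph is due to \cite{DH}: a main spine is joined to side spines by
bridges that are long compared to the random fluctuations, but short
compared to the distance from the start. The obstacle identified there is
that the infections might zig-zag between the spines forever. It is
overcome in \cite{DH} by choosing the scales inductively, conditioning at
each scale on the pattern of types, and using a limit theorem under this
conditioning. We observe instead that zig-zagging cannot happen, for a
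simple reason: a route to the main spine over a bridge is a detour, and
the slower type cannot afford a detour. Hence one type eventually holds
the main spine and the other is confined to a single side spine. The
inductive choice and the conditioning are then not needed, and the number
of side spines plays no role.

This is carried out in Section \ref{sect:countable}, for finite and
countably infinite sets at once. The last two sections are supplements.
Section \ref{sect:intervals} adapts the proof to countable unions of
intervals, and Section \ref{sect:converse} shows that no other regions
exist. No result of \cite{DH} is used in the proofs.

We work with the usual edge representation of the model. Give the edges
independent mean $1$ exponential weights $X(e)$. A site $u$ that gets type
$i$ at time $T(u)$ passes it along an incident edge $e$ at time
$T(u)+X(e)/\lambda_i$, provided the other endpoint is still uninfected.
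Since degrees are bounded, almost surely only finitely many sites are
infected in bounded time, and there are no ties. Paths are always
self-avoiding, and $|\gamma|$ and $X(\gamma)$ denote the number of edges
and the total weight of a path $\gamma$. We need two immediate properties
of the representation.
\begin{description}
\item{(I)} Tracing back who infected whom joins each type $i$ site $v$ to
an initially infected site. This {\em infection path} $\gamma$ consists of
type $i$ sites, and $T(v)=X(\gamma)/\lambda_i$. By K\"onig's lemma, a type
that reaches infinitely many sites from a finite start has an infinite
infection path.
\item{(II)} Let $P$ be a path from a type $i$ site $u$ to a site $v$, whose
inner sites have degree $2$ and are initially uninfected. Then
$T(v)\leq T(u)+X(P)/\lambda_i$. Indeed, before time $T(v)$ the interior of
$P$ can be entered only from $u$, so nothing obstructs type $i$.
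\end{description}

\section{Finite and countable examples} \label{sect:countable}

\begin{theorem} \label{thm:countable}
Every finite or countably infinite set $A\subset[1,\infty)$ equals
$\coex(\cG)$ for some graph $\cG$ with degrees at most $3$.
\end{theorem}
A half-line will do if $A$ is empty. Otherwise, let
$\alpha_1,\alpha_2,\ldots$ be a sequence in $A$ that takes each value in
$A$ infinitely often. Take disjoint half-lines with sites numbered
$0,1,2,\ldots$, namely a {\em main spine} $M$ and a {\em side spine}
$R_\alpha$ for each $\alpha\in A$. Site $0$ of a spine is its root, and the
root of $M$ is called $h_0$. For $n\geq 1$, let
\[
h_n=\mbox{site $8^n$ of $M$}, \qquad
x_n=\mbox{site $\lceil\alpha_n8^n\rceil$ of $R_{\alpha_n}$},
\]
and join $h_n$ to $x_n$ by a new path $B_n$ of length $5^n$, called a
{\em bridge}. This is the graph $\cG$. The point of these numbers is that
the fluctuations at distance $8^n$ will be at most of order $4^n$, and
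$4<5<8$.

Give the roots height $0$, and give $h_n$ and $x_n$ height $8^n$. The ends
of a bridge have the same height, and since every $\alpha_n\geq 1$, a
stretch of spine between two of these sites is at least as long as their
difference in height. Both ends of $B_m$ are therefore at distance at least
$8^m$ from $h_0$. So if a path $\gamma$ starts within distance $d$ of $h_0$
and contains $B_m$, then
\begin{equation} \label{eq:detour}
|\gamma|\,\geq\,8^m+|B_m|-d .
\end{equation}

Given a finite initial configuration, call the roots, the sites $h_n$ and
$x_n$, and the initially infected sites {\em junctions}. They cut $\cG$ into
finite paths, called {\em arcs}, to each of which (II) applies. The next
lemma is our only probabilistic estimate.

\begin{lemma} \label{lem:noise}
There is an almost surely finite random variable $Z\geq 0$, with
$\P(Z<\eps)>0$ for all $\eps>0$, such that for every path $\gamma$ between
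junctions and every $L>0$,
\[
X(\gamma)\leq L+ZL^{2/3}\ \mbox{ if }|\gamma|\leq L, \qquad
X(\gamma)\geq L-ZL^{2/3}\ \mbox{ if }|\gamma|\geq L .
\]
\end{lemma}
{\bf Proof.} Summing over all arcs $P$, set
\[
Z=\sum_P\frac{\big|X(P)-|P|\big|}{|P|^{2/3}} .
\]
As $X(P)$ has mean and variance $|P|$, we have $\E[Z]\leq\sum_P|P|^{-1/6}$.
This is finite: apart from finitely many extra cuts at the initially
infected sites, there are three arcs for each $n$ (the bridge $B_n$ and the
stretches of spine just below $h_n$ and $x_n$), all of length at least
$5^n$. A sufficiently remote tail of the series for $Z$ has mean below
$\eps/2$, and the finitely many other terms can each be arbitrarily small.
By independence, $\P(Z<\eps)>0$.

A path $\gamma$ between junctions is made up of distinct arcs, none longer
than $\gamma$, so $\big|X(\gamma)-|\gamma|\big|\leq Z|\gamma|^{2/3}$. This
gives the first bound. If $|\gamma|\geq L$, it gives
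$X(\gamma)/L\geq X(\gamma)/|\gamma|\geq 1-ZL^{-1/3}$, which is the second.
$\Cox$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:countable}.} Both rates are at least $1$, so
by (II) along the main spine and the lemma we always have
\begin{equation} \label{eq:deadline}
T(h_n)\,\leq\,T(h_0)+8^n+Z4^n .
\end{equation}

{\em Coexistence implies $\lambda\in A$.} Fix $\lambda\geq 1$, a finite
initial configuration, and an outcome with $Z<\infty$ and infinite
coexistence. Implicit constants may depend on all of these.

Suppose that $h_{n-1}$ has type $2$ and $h_n$ has type $1$. The infection
path of $h_n$ must avoid $h_{n-1}$, so if $n$ is large it reaches the part
of $M$ beyond $h_{n-1}$ by crossing a bridge $B_m$ with $m\geq n$. Then
(\ref{eq:detour}) and the lemma give
\[
T(h_n)\,\geq\,8^n+5^n-O(4^n),
\]
which contradicts (\ref{eq:deadline}) for large $n$. The type of $h_n$ thus
changes from $2$ to $1$ only finitely often, and so all but finitely many
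$h_n$ have the same type, say $i$.

An infinite infection path of the other type $j$ visits only finitely many
$h_n$. From some point on it must therefore run outwards along a single
side spine $R_\alpha$. As $n\to\infty$ through the indices with
$\alpha_n=\alpha$, the lemma gives
\begin{equation} \label{eq:limits}
\frac{T(x_n)}{8^n}\to\frac{\alpha}{\lambda_j}
\qquad\mbox{and}\qquad
\frac{T(h_n)}{8^n}\to\frac{1}{\lambda_i} .
\end{equation}
For the first limit, note that the infection path of $x_n$ has length
$\alpha8^n+O(1)$. For the second, the infection path of $h_n$ has length at
least $8^n-O(1)$, and (II) along the tail of $M$ gives the matching upper
bound. The two limits are equal, because
$|T(x_n)-T(h_n)|\leq X(B_n)=O(5^n)$ by (II). Hence
$\alpha=\lambda_j/\lambda_i\in\{\lambda,1/\lambda\}$. As $\alpha$ and
$\lambda$ are both at least $1$, we conclude that $\lambda=\alpha\in A$.

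\smallskip
{\em Coexistence is possible when $\lambda\in A$.} Start with type $1$ at
$h_0$ and type $2$ at the root of $R_\lambda$. We show that the types
coexist on the event $\{Z<(2\lambda)^{-2}\}$, which has positive
probability. On this event the error term in the lemma satisfies
\begin{equation} \label{eq:small}
ZL^{2/3}\,<\,\frac{4^n}{2\lambda}\,\leq\,\frac{4^n}{2}
\qquad\mbox{for } L\leq 2\lambda8^n .
\end{equation}

If type $2$ reaches $M$, then it infects some $h_n$ by running up
$R_\lambda$ to $x_n$ and crossing $B_n$. This path has length at least
$\lambda8^n+5^n$, so
\begin{equation} \label{eq:two_late}
T(h_n)\,>\,\frac{\lambda8^n+5^n-4^n/2}{\lambda}\,>\,8^n+\frac{4^n}{2\lambda},
\end{equation}
contradicting (\ref{eq:deadline}). So every $h_n$ has type $1$.

If type $1$ reaches $R_\lambda$, let $x_n$ be the lowest type $1$ junction
on that spine. All junctions below it have type $2$. Hence its infection
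path contains a bridge $B_m$ with $m\geq n$, so that (\ref{eq:detour})
applies with $d=0$, while (II) applies with $i=2$ to each arc of
$R_\lambda$ below $x_n$. This gives
\begin{equation} \label{eq:one_late}
8^n+5^n-\frac{4^n}{2}\,<\,T(x_n)\,<\,
\frac{\lceil\lambda8^n\rceil+4^n/2}{\lambda}\,\leq\,8^n+1+\frac{4^n}{2},
\end{equation}
which is impossible since $5^n\geq 4^n+1$. So all of $R_\lambda$ has type
$2$, and both types are infinite. $\Cox$

\section{Examples with intervals} \label{sect:intervals}

For two spines, it was noted in \cite{DH} that bridges of linear length
widen a point of coexistence into an interval. Their choice of parameters
can be made separately on each of our side spines. From here on, single
points count as intervals.

\begin{theorem} \label{thm:intervals}
Every countable union $A$ of intervals in $[1,\infty)$ equals $\coex(\cG)$
for some graph $\cG$ with degrees at most $3$.
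\end{theorem}
{\bf Proof.} We may assume that $A$ is nonempty, and write it as the union
of a sequence $I_1,I_2,\ldots$ of compact intervals, each of which is
repeated infinitely often. To each interval $I=[a,b]$ that occurs, assign
one side spine $R_I$ and the numbers $\beta_I=(b-a)/(1+a)$ and
$\alpha_I=a(1+\beta_I)\geq 1$, so that
\[
\frac{\alpha_I}{1+\beta_I}=a, \qquad \alpha_I+\beta_I=b .
\]
Let $x_n$ be site $\lceil\alpha_{I_n}8^n\rceil$ of $R_{I_n}$, and join it to
$h_n$ by a bridge $B_n$ of length $\lceil\beta_{I_n}8^n\rceil+5^n$. The
derivations of (\ref{eq:detour}), Lemma \ref{lem:noise},
(\ref{eq:deadline}) and (\ref{eq:limits}) need only $|B_n|\geq 5^n$ as
regards the bridges, and so remain valid.

Under infinite coexistence, therefore, some type $i$ holds all but finitely
many $h_n$, the other type $j$ holds a tail of some $R_I$, and
(\ref{eq:limits}) holds with $\alpha=\alpha_I$ along the indices with
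$I_n=I$. Along these indices $X(B_n)/8^n\to\beta_I$. Applying (II) to $B_n$
in both directions, we get
\[
\frac{\alpha_I}{\lambda_j}\leq\frac{1+\beta_I}{\lambda_i}
\qquad\mbox{and}\qquad
\frac{1}{\lambda_i}\leq\frac{\alpha_I+\beta_I}{\lambda_j},
\]
that is, $\lambda_j/\lambda_i\in I$. In particular this ratio is at least
$1$, so it equals $\lambda$, and $\lambda\in A$.

Conversely, let $\lambda\in I=[a,b]$, start with type $1$ at $h_0$ and type
$2$ at the root of $R_I$, and suppose that $Z<(2b)^{-2}$. Then the bound in
(\ref{eq:small}) holds for all $L\leq 2b8^n$. The path up $R_I$ and across
$B_n$ has length at least $b8^n+5^n\geq\lambda8^n+5^n$, so
(\ref{eq:two_late}) again keeps type $2$ off $M$. If $x_n$ were the lowest
type $1$ junction on $R_I$, its infection path would contain a bridge $B_m$
with $m\geq n$ and $I_m=I$. In place of (\ref{eq:one_late}) we would get
\[
(1+\beta_I)8^n+5^n-\frac{4^n}{2}\,<\,T(x_n)\,<\,
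\frac{\alpha_I}{\lambda}\,8^n+1+\frac{4^n}{2},
\]
which is impossible since $\alpha_I/\lambda\leq 1+\beta_I$. Hence
$\lambda\in\coex(\cG)$. $\Cox$

\section{A converse result} \label{sect:converse}

The examples above exhaust the possibilities.

\begin{theorem} \label{thm:all}
A subset of $[1,\infty)$ is a coexistence region if and only if it is a
countable union of intervals.
\end{theorem}
A set of reals is such a union precisely when it contains only countably
many of its boundary points, so the ``only if'' part is
\cite[Theorem 4.1]{DH} in other words. For completeness we give a short
proof, modeled on the coupling and counting argument of H\"aggstr\"om and
Pemantle \cite{HP2}.

\medskip\noindent
{\bf Proof.} The ``if'' part is Theorem \ref{thm:intervals}. For the other
part, there are only countably many finite initial configurations, so we
may fix one. Run the model for all $\lambda$ with the same weights.

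We first check the standard monotonicity of this coupling: if
$\lambda<\mu$, then at all times every $2$ of the $\lambda$-process is a $2$
of the $\mu$-process, and every $1$ of the $\mu$-process is a $1$ of the
$\lambda$-process. Use induction over the transition times, and assume both
statements before time $t$. If $u$ passes type $2$ to $v$ at time $t$ in the
$\lambda$-process, then $u$ had type $2$ at least as early in the
$\mu$-process. So $v$ is infected there before time $t$, and by the second
statement not with type $1$. Likewise, if $v$ gets type $1$ at time $t$ in
the $\mu$-process, then it is infected by time $t$ in the $\lambda$-process,
and not with type $2$, by the first statement at time $t$.

Let $C_\lambda$ be the event of infinite coexistence at $\lambda$.
Monotonicity gives $C_\lambda\cap C_\nu\subseteq C_\mu$ almost surely
whenever $\lambda<\mu<\nu$. If $\lambda$ and $\nu$ lie in different
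connected components of the set $\{\mu:\P(C_\mu)>0\}$, then some $\mu$
between them has $\P(C_\mu)=0$, and so $\P(C_\lambda\cap C_\nu)=0$. Picking
one point from each component thus produces events of positive probability
with pairwise null intersections. There can be only countably many such
events, hence only countably many components, and each component is an
interval. $\Cox$

\end{document}
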